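\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\half}{\frac{1}{2}}
\newcommand{\thalf}{\tfrac{1}{2}}
\newcommand{\intt}{\int_{-\infty}^{\infty}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Exact reciprocity and a limit law]{Exact reciprocity and a limit law for the twisted second moment of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We turn Khan's reciprocity relation for the twisted second moment of the Riemann zeta function into an identity, valid for all coprime twists and for intervals of any length. We evaluate the smoothed moment up to height $T$, for every real twist, with the optimal error $O(T^{1/2})$. For twists by a ratio of two primes we prove a non-Gaussian limit law and determine exactly the range in which it holds.
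\end{abstract}
\maketitle

\section{Introduction}

In a reciprocity relation for $L$-functions, the twist of one moment becomes the modulus of another. The model is Conrey's relation \cite{con} between the mean of $\chi(p)|L(\half,\chi)|^2$ over characters modulo $q$ and the mean of $\chi(-q)|L(\half,\chi)|^2$ over characters modulo $p$, which was refined by Young \cite{you} and Bettin \cite{bet}. Khan \cite{kha} found a counterpart for
\[
M(x;w)=\intt x^{it}|\zeta(\thalf+it)|^2w(t)\,dt .
\]
He proved that for distinct odd primes $p,q$ and $w(t)=\exp(-t^2/T^2)$,
\begin{align}
\label{khan} M\Big(\frac pq;w\Big)&=\Big(\frac{\pi}{pq}\Big)^\half T\Big(\log\frac{T}{4\pi pq}+\frac{3\gamma}2\Big)\\
\nonumber&\quad+\Big(\frac T{2\pi}\Big)^\half\frac{p^\half}{p-1}\sum_{\substack{\chi\bmod p\\ \chi\neq\chi_0,\ \chi(-1)=1}}\chi(q)\intt\Gamma\Big(\frac{1-2it}4\Big)\Big(\frac T{2q}\Big)^{it}|L(\thalf+it,\chi)|^2dt\\
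\nonumber&\quad+O\big((pqT)^\epsilon\big((p/q)^\half+(q/p)^\half\big)\big).
\end{align}
Tang \cite{tan} obtained a version for the weight $\exp(-(t-T)^2/H^2)$, where $H=T^\delta$ and $\half<\delta<1$, with an error term larger by a factor $T/H$.

We have two goals. One is to remove the error term, together with the restrictions on the twist and on the length of the interval. The other is to find out how the two sides of \eqref{khan} behave once $pq$ exceeds $T$.

Call $w$ \emph{admissible} if it is entire and decays faster than any power of $|t|$ in every horizontal strip. Put
\[
W(y)=\intt w(t)y^{it}dt,\qquad w^{\pm}(t)=\frac1{2\pi}\Big(\int_0^1\pm\int_1^\infty\Big)\frac{W(y)}{y^\half|1-y|^{\half+it}}\,dy,
\]
and for coprime positive integers $a,b$ define the main term
\[
\mathcal M_{a,b}(x;w)=\frac1{(ab)^\half}\intt\Big(\frac{bx}a\Big)^{it}\Big(\Re\frac{\Gamma'}{\Gamma}(\thalf+it)+2\gamma-\log(2\pi ab)\Big)w(t)\,dt.
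\]

\begin{theorem}\label{exact}
Let $h,k$ be coprime positive integers and let $w$ be admissible. Then
\[
M\Big(\frac hk;w\Big)=\mathcal M_{h,k}\Big(\frac hk;w\Big)+\pi\Big(\frac hk\Big)^\half w\Big(-\frac i2\Big)+\mathcal D(h,k;w),
\]
where
\[
\mathcal D(h,k;w)=\frac1{h^\half}\sum_{d\mid h}\frac d{\varphi(d)}\sum_\pm\sum_{\substack{\chi\bmod d\\\chi(-1)=\pm1}}\chi(k)\intt k^{-it}|L(\thalf+it,\chi)|^2w^\pm(t)\,dt.
\]
\end{theorem}
\noindent The weight $\exp(-(t-T)^2/H^2)$ is admissible for every $H>0$. For even $w$, interchanging $h$ and $k$ gives an exact form of \cite[Corollary 2]{kha}, namely
\[
\mathcal D(h,k;w)-\mathcal D(k,h;w)=\pi w(\tfrac i2)\big((k/h)^\half-(h/k)^\half\big).
\]
If one prefers to keep the explicit dual weight in \eqref{khan}, the proof gives the following.

\begin{corollary}\label{gauss}
Let $h,k$ be coprime positive integers, $T\ge1$ and $w(t)=\exp(-t^2/T^2)$. Then
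\begin{align*}
M\Big(\frac hk;w\Big)&=\Big(\frac{\pi}{hk}\Big)^\half T\Big(\log\frac{T}{4\pi hk}+\frac{3\gamma}2\Big)+\pi\Big(\frac hk\Big)^\half+O\Big(\mathcal E\Big(\frac hk\Big)\Big)\\
&+\Big(\frac T{2\pi h}\Big)^\half\sum_{d\mid h}\frac d{\varphi(d)}\sum_{\substack{\chi\bmod d\\\chi(-1)=1}}\chi(k)\intt\Gamma\Big(\frac{1-2it}4\Big)\Big(\frac T{2k}\Big)^{it}|L(\thalf+it,\chi)|^2dt,
\end{align*}
where $\mathcal E(x)=\big(1+T^{-1}(x^\half+x^{-\half})\big)\log(T+x+x^{-1})$.
\end{corollary}
\noindent For $h=p$ and $k=q$ the principal characters contribute $O((q/p)^\half)$, so this contains \eqref{khan}. It shows that the term $(p/q)^\half$ in \eqref{khan} is really present. It also shows that once the secondary terms are included, the error is $O(\log 2T)$ for $T^{-2}\le p/q\le T^2$.

We turn to the size of the moment. Fix a Schwartz function $\phi$ on $\R$ and write $\phi_T(t)=\phi(t/T)$. Implied constants may depend on $\phi$. For $\phi$ compactly supported in $(0,\infty)$, Ye \cite[Proposition 2]{ye} evaluates $M(h/k;\phi_T)$ with error $O(T^{\half+\epsilon})$ when $hk\le T^{1-\epsilon}$, extending work of Bettin and Fazzari \cite{betfaz} on integer twists. (These authors also allow small shifts, which we do not consider.) The next result covers every twist.

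\begin{theorem}\label{all}
Let $x>0$, $T\ge2$ and $A\ge2$. Let $a,b$ be coprime positive integers, and put $\Delta=x^{-1}\big(a^2/T+T(a-bx)^2\big)$. Then
\begin{align}
\label{all1} M(x;\phi_T)&=\mathcal M_{a,b}(x;\phi_T)+\big(\pi\phi(0)+O(T^{-1})\big)(x^\half+x^{-\half})+O_A(T^\half\Delta^A),\\
\label{all2} M(x;\phi_T)&\ll_A1+T^\half\big(T\min(x,x^{-1})\big)^A.
\end{align}
If $T^{-1}\le x\le T$, then one can choose $a,b$ with $\Delta\le3$, and hence with
\[
M(x;\phi_T)=\mathcal M_{a,b}(x;\phi_T)+O(T^\half).
\]
For all other $x$ we have $M(x;\phi_T)\ll T^\half$.
\end{theorem}

When $x=h/k$ and $hk=o(T)$ we may take $a/b=h/k$ and recover the usual asymptotic. For longer twists the main term belongs to a rational approximation of $h/k$. This leaves open how the moment behaves for the prime twists in \eqref{khan}, since that depends on the Diophantine properties of ratios of primes. Our principal result settles this.

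\begin{theorem}\label{law}
Suppose that $\int\phi\neq0$. There is a probability measure $\nu$ on $\mathbb C$, satisfying
\begin{equation}\label{tail}
\nu(\{z:|z|>V\})\sim\frac{24}\pi\|\phi\|_2^2\,\frac{(\log V)^2}{V^2}\qquad(V\to\infty),
\end{equation}
with the following property. Let $(P,Q,T)$ run through a sequence in $[10,\infty)^3$, and choose uniformly at random a pair of distinct primes $p\in(P,2P]$, $q\in(Q,2Q]$. Then $T^{-\half}M(p/q;\phi_T)$ converges in distribution to $\nu$ if and only if
\begin{equation}\label{range}
\frac{PQ}T\to\infty\qquad\text{and}\qquad T\min\Big(\frac PQ,\frac QP\Big)\to\infty.
\end{equation}
If $\phi(t)=\exp(-t^2)$, or if $\phi$ has compact support, then $\nu$ has no atoms.
\end{theorem}
\noindent Take $\phi(t)=\exp(-t^2)$. In the range \eqref{range} the main term of \eqref{khan} is $o(T^\half)$. By Corollary \ref{gauss}, the dual moment in \eqref{khan}, divided by $T^\half$, therefore also has the limit law $\nu$, and it dominates the main term for almost all pairs of primes. Khan notes that for $p\asymp q$ an asymptotic for the moment is available only when $p<T^{\half-\epsilon}$. We see that as $T\to\infty$ this asymptotic holds for $p=o(T^\half)$, and fails for almost all pairs as soon as $p/T^\half\to\infty$.

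The measure $\nu$ is the value distribution of an Eisenstein series on the space $X$ of lattices of covolume one in $\R^2$, equipped with its invariant probability measure $\mu$. Let
\[
\Lambda(u,y)=\{(my^\half,(mu+n)y^{-\half}):m,n\in\Z\}\in X.
\]
The main ingredient in Theorem \ref{law} is a bilinear estimate for rational points on the horocycle $u\mapsto\Lambda(u,y)$.

\begin{theorem}\label{bilinear}
Let $F$ be a smooth function on $X$ with $\int F\,d\mu=0$, bounded together with its first derivatives along the Lie algebra. For every $\epsilon>0$ there is $\delta>0$ such that
\[
\sum_{h\le K}\sum_{k\le K}\alpha_h\beta_kF\Big(\Lambda\Big(\frac hk,y\Big)\Big)\ll_{F,\epsilon}K^{2-\delta}
\]
whenever $|\alpha_h|,|\beta_k|\le1$ and $K^{-2+\epsilon}\le y\le K^{-\epsilon}$.
\end{theorem}
\noindent Complete sets of rational points on horocycles were studied by Burrin, Shapira and Yu \cite{bsy}, and points with prime numerator by Sarnak and Ubis \cite{saru}. Our proof of Theorem \ref{bilinear} adapts the amplification argument of Duke, Friedlander and Iwaniec \cite{dfi} for Kloosterman fractions, with mixing on congruence covers of $X$ in place of Weil's bound.

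The other proofs also rest on earlier ideas. That of Theorem \ref{exact} uses Atkinson's dissection \cite{atk}, which Motohashi \cite{mot} applied to twisted moments, and is close in spirit to \cite{you,bet}. The link between the second moment and Eisenstein series is the subject of Bettin and Conrey \cite{betcon}. Deducing a limit law from the equidistribution of horocycles follows Marklof's treatment of theta sums \cite{mar}.

\section{Sketch}

Ignoring convergence, we have
\[
M\Big(\frac hk;w\Big)=\sum_{m,n\ge1}\frac1{(mn)^\half}W\Big(\frac{hn}{km}\Big).
\]
This is the sum over a lattice of a function which is homogeneous of degree $-1$. In the coordinates $m$ and $l=km-hn$, the lattice is given by $l\equiv km\bmod h$. Detecting the congruence with Dirichlet characters, and separating $l$ from $m$ with a Mellin transform, produces the dual moment. No approximation is made.

For $w=\phi_T$, the function being summed lives in a sector of angle about $1/T$. After opening the sector by a linear map, we are summing an essentially fixed function over the lattice $\Lambda(k/h,k/(hT))$. Poisson summation along a shortest vector gives Theorem \ref{all}. For Theorem \ref{law} we need these lattices to equidistribute when $h$ and $k$ are prime. If one prime is much larger than the other, the large sieve suffices. Otherwise we amplify and apply Cauchy's inequality twice. This removes the primes and leaves a correlation of four values of $F$, at points related by rational M\"obius maps of small height. One prime from the amplifier divides the determinant of just one of the maps, so a Hecke operator acts on just one of the factors. This is the source of the saving.

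\section{Proof of Theorem \ref{exact}}

\subsection{Set up}
For a Schwartz function $g$ on $\R$, for $x>0$ and $\Re z>1$, define
\[
D_g(z)=x^\half\sum_{m\ge1}\sum_{n\in\Z}\frac1{m^{1+z}}\,g\Big(1-\frac{xn}m\Big).
\]
If $w$ is admissible, shifting the contour shows that $W$ and its derivatives decay faster than any power at $0$ and at $\infty$. Hence
\begin{equation}\label{gw}
g(r)=(1-r)^{-\half}W(1-r)\quad(r<1),\qquad g(r)=0\quad(r\ge1)
\end{equation}
is a Schwartz function. Mellin inversion gives
\begin{equation}\label{inv}
\int_0^\infty W(y)y^{s-1}dy=2\pi w(is),\qquad\text{so that}\qquad\intt g(r)\,dr=2\pi w(\tfrac i2).
\end{equation}
For this $g$ and $\half<c<\Re z-\half$, we have
\[
D_g(z)=\sum_{m,n\ge1}\frac{W(xn/m)}{m^{\half+z}n^\half}=\int_{\Im t=c}x^{it}\zeta(\thalf+z+it)\zeta(\thalf-it)w(t)\,dt.
\]
Move the contour to $\Im t=-1$. The pole at $t=\frac i2$ contributes $2\pi x^{-\half}\zeta(z)w(\frac i2)$, and the new integral is holomorphic for $\Re z>-\half$. Now set $z=0$ and return to the real line, crossing the pole at $t=-\frac i2$. Since $\zeta(0)=-\half$, we obtain
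\begin{equation}\label{MD}
M(x;w)=D_g(0)+\pi x^\half w(-\tfrac i2)+\pi x^{-\half}w(\tfrac i2).
\end{equation}

\subsection{Changing coordinates}
Let $g$ now be any Schwartz function, and let $x=h/k$. The transforms
\[
\tilde g_\pm(s)=\int_0^\infty(g(r)\pm g(-r))r^{s-1}dr
\]
are holomorphic for $\Re s>0$ and decay rapidly in vertical strips. They continue meromorphically, and we define $c(g)$ by $\tilde g_+(z)=2g(0)/z+c(g)+O(z)$.

Put $l=km-hn$. Then $l$ runs over the integers congruent to $km$ modulo $h$, and the argument of $g$ is $l/(km)$. The terms with $l=0$ contribute $(hk)^{-\half}h^{-z}\zeta(1+z)g(0)$ to $D_g(z)$. In the other terms we have $(l,h)=(m,h)=h/d$ for some $d\mid h$. Write $m=m'h/d$ and $l=\pm l'h/d$ with $l'\ge1$. The conditions $(l'm',d)=1$ and $\pm l'\equiv km'\bmod d$ are detected by $\varphi(d)^{-1}\sum_\chi\chi(\pm km')\overline\chi(l')$. By Mellin inversion, for $1<c<\Re z$ these terms contribute
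\begin{equation}\label{off}
\frac{x^\half}{2\pi i}\int_{(c)}k^s\sum_{d\mid h}\Big(\frac dh\Big)^{1+z}\frac1{\varphi(d)}\sum_{\chi\bmod d}\chi(k)\,\tilde g_{\chi(-1)}(s)L(1+z-s,\chi)L(s,\overline\chi)\,ds.
\end{equation}

\subsection{Moving to the critical line}
In $\Re s>0$, only the principal characters $\chi_{0,d}$ give poles in \eqref{off}. The residue of $L(s,\chi_{0,d})$ at $s=1$ is $\varphi(d)/d$, and $\sum_{d\mid h}(d/h)^zL(z,\chi_{0,d})=\zeta(z)$. Moving to $\Re s=\half$ therefore produces the term $x^{-\half}\zeta(z)\int g$, and leaves an integral which is holomorphic for $\Re z>\half$. Take $\half<\Re z<\frac34$ and move to $\Re s=\frac34$. The pole at $s=z$ produces the term $(hk)^{-\half}k^z\zeta(z)\tilde g_+(z)$, and the remaining integral is holomorphic for $\Re z<\frac34$.

Since $\zeta(z)=-\half(1+z\log2\pi+O(z^2))$, we have
\begin{equation}\label{const}
\lim_{z\to0}\big(h^{-z}\zeta(1+z)g(0)+k^z\zeta(z)\tilde g_+(z)\big)=g(0)\big(\gamma-\log(2\pi hk)\big)-\thalf c(g).
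\end{equation}
We set $z=0$, move back to $\Re s=\half$ and write $s=\half-it$. This gives
\begin{align}
\label{rec} D_g(0)&=\frac{g(0)(\gamma-\log(2\pi hk))-\half c(g)}{(hk)^\half}-\frac1{2x^\half}\intt g(r)\,dr\\
\nonumber&\quad+\frac1{2\pi h^\half}\sum_{d\mid h}\frac d{\varphi(d)}\sum_{\chi\bmod d}\chi(k)\intt k^{-it}|L(\thalf+it,\chi)|^2\,\tilde g_{\chi(-1)}(\thalf-it)\,dt.
\end{align}

\subsection{The main term}
Return to the function \eqref{gw}, for which $g(0)=W(1)=\int w$ and $\tilde g_\pm(\half-it)=2\pi w^\pm(t)$. In $\tilde g_+(z)=\int_\R g(r)|r|^{z-1}dr$ substitute $r=1-e^\xi$, and compare with
\[
W(1)\intt e^{-|\xi|}|\xi|^{z-1}d\xi=W(1)\Big(\frac2z-2\gamma+O(z)\Big).
\]
We find that
\[
c(g)=-2\gamma W(1)+\intt\Big(\frac{W(e^\xi)}{2|\sinh(\xi/2)|}-\frac{W(1)e^{-|\xi|}}{|\xi|}\Big)d\xi .
\]
Gauss's formula $\Re\frac{\Gamma'}\Gamma(\half+it)=\int_0^\infty\big(\frac{e^{-\xi}}\xi-\frac{\cos t\xi}{2\sinh(\xi/2)}\big)d\xi$ turns this into
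\begin{equation}\label{cg}
c(g)=-2\intt\Big(\gamma+\Re\frac{\Gamma'}\Gamma(\thalf+it)\Big)w(t)\,dt.
\end{equation}
Thus the first term of \eqref{rec} is $\mathcal M_{h,k}(h/k;w)$. By \eqref{inv}, the second cancels the last term of \eqref{MD}. This proves Theorem \ref{exact}.

\section{Proofs of Corollary \ref{gauss} and Theorem \ref{all}}

\subsection{An Eisenstein series}
Let $G$ be a Schwartz function. The function $f_z(\xi,\eta)=|\xi|^{-1-z}G(\eta/\xi)$, extended by zero on $\xi=0$, is smooth on $\R^2\setminus\{0\}$, even, and homogeneous of degree $-1-z$.

\begin{lemma}\label{eis}
For $\Lambda\in X$, the series $\half\sum_{v\in\Lambda\setminus\{0\}}f_z(v)$ continues meromorphically from $\Re z>1$ to $\Re z>-1$ and is regular at $z=0$. Its value there, $E(G,\Lambda)$, is continuous in $\Lambda$. Let $v,v'$ be a basis of $\Lambda$, and write $v=\lambda\ee$ with $\lambda>0$ and $|\ee|=1$. Then for $A\ge3$,
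\[
E(G,\Lambda)=C(G,v)+O_A(\lambda^A),
\]
where
\[
C(G,v)=\Big(\zeta(1+z)f_z(v)+\zeta(z)\intt f_z(v'+uv)\,du\Big)\Big|_{z=0}=\frac{2f_0(\ee)\log(1/\lambda)+O(1)}\lambda,
\]
the value at $z=0$ being taken by analytic continuation. The implied constants are bounded by Schwartz seminorms of $G$.
\end{lemma}

\begin{proof}
Write $v'=\lambda^{-1}\ee'+cv$, where $\ee'$ is a unit vector orthogonal to $\ee$. Put $\rho_z(u)=f_z(\ee'+u\ee)$ and $\hat\rho_z(r)=\int\rho_z(u)e(-ru)du$, where $e(u)=e^{2\pi iu}$. The series equals $\zeta(1+z)f_z(v)+\sum_{n\ge1}\sum_{j\in\Z}f_z(nv'+jv)$. By Poisson summation in $j$, this is
\[
\zeta(1+z)\lambda^{-1-z}f_z(\ee)+\zeta(z)\lambda^{z-1}\hat\rho_z(0)+\lambda^{z-1}\sum_{r\neq0}\sigma_{-z}(|r|)e(cr)\hat\rho_z(r/\lambda^2).
\]
The first two terms are those defining $C(G,v)$. As $\rho_z(u)=|u|^{-1-z}(f_z(\ee)+O(1/|u|))$ for $|u|\ge1$, the function $\hat\rho_z(0)-2f_z(\ee)/z$ is holomorphic for $\Re z>-1$ and bounded near $z=0$. So the poles at $z=0$ cancel, and the estimate for $C(G,v)$ follows.

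By homogeneity, $\rho_z^{(j)}(u)\ll(1+|u|)^{-1-\Re z-j}$. Integration by parts continues $\hat\rho_z(r)$ to $\Re z>-1$ for $r\ne0$, with $\hat\rho_z(r)\ll_j|r|^{-j}$ for all $j\ge1$. Hence the sum over $r$ converges locally uniformly in $z,\lambda,\ee,c$, which gives the continuation and the continuity. At $z=0$ the third term is $O_j(\lambda^{2j-1})$ for every $j\ge2$, and so is $O_A(\lambda^A)$.
\end{proof}

The length $\lambda(\Lambda)$ of a shortest non-zero vector satisfies $\lambda(\Lambda)^2\le2/\sqrt3$. Hence
\begin{equation}\label{Ebound}
E(G,\Lambda)\ll\lambda(\Lambda)^{-1}\log(2/\lambda(\Lambda)).
\end{equation}
We shall use the lattice $\Lambda_x=\Lambda(1/x,1/(xT))$, which consists of the vectors
\[
v_{m,n}=\big((xT)^{-\half}m,\ (T/x)^\half(m-xn)\big),\qquad m,n\in\Z.
\]
If $g(r)=TG(Tr)$, then $x^\half|m|^{-1-z}g(1-xn/m)=T^\half(xT)^{-z/2}f_z(v_{m,n})$. Therefore
\begin{equation}\label{DE}
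D_g(0)=T^\half E(G,\Lambda_x).
\end{equation}

\subsection{An approximation}
From now on $G(u)=\int\phi(t)e^{-itu}dt$, and $T\ge1$. Fix a smooth function $U$, supported in $(-\half,\half)$ and equal to $1$ near $0$. Let $w$ be the weight for which $W(e^\xi)=TG(-T\xi)U(\xi)$, that is,
\[
w(t)=\frac1{2\pi}\intt TG(-T\xi)U(\xi)e^{-it\xi}d\xi.
\]
It is admissible. The rapid decay of $G$ and its derivatives gives $w(\pm\frac i2)=\phi(0)+O(T^{-1})$, and $w(t)-\phi_T(t)\ll T^{-1}(1+|t|)^{-10}$ for real $t$. So replacing $\phi_T$ by $w$ changes both $M$ and $\mathcal M_{a,b}$ by $O(T^{-1})$.

The function \eqref{gw} is now $g(r)=TG_T(Tr)$, where
\[
G_T(u)=B(u/T)\,G\big(u\,B_1(u/T)\big),\quad B(r)=\frac{U(\log(1-r))}{(1-r)^\half},\quad B_1(r)=-\frac{\log(1-r)}r.
\]
Here $B$ is smooth and supported in $(-1,\half)$, the function $B_1$ is smooth and at least $\log 2$ on $[-1,\half]$, and $B(0)=B_1(0)=1$. It follows that the $\tau$-derivative of $u\mapsto B(\tau u)G(uB_1(\tau u))$ is bounded in Schwartz space for $0\le\tau\le1$. Hence $T(G_T-G)$ is bounded in Schwartz space. By \eqref{MD} and \eqref{DE},
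\begin{equation}\label{MET}
M(x;\phi_T)=T^\half E(G_T,\Lambda_x)+\pi x^\half w(-\tfrac i2)+\pi x^{-\half}w(\tfrac i2)+O(T^{-1}).
\end{equation}
If $mn\ne0$ then $|v_{m,n}|^2\gg(m^2+x^2n^2)/(xT)\gg1/T$. The other non-zero vectors have $|v_{m,n}|^2\ge T\min(x,x^{-1})$. Applying \eqref{Ebound} to $T(G_T-G)$, we conclude that
\begin{equation}\label{ME}
M(x;\phi_T)=T^\half E(G,\Lambda_x)+\pi\phi(0)(x^\half+x^{-\half})+O(\mathcal E(x)).
\end{equation}

\subsection{The Gaussian weight}
Let $\phi(t)=\exp(-t^2)$. We evaluate the first term of \eqref{ME} by \eqref{DE} and \eqref{rec}, with $g(r)=TG(Tr)=\pi^\half T\exp(-T^2r^2/4)$. We have
\[
\tilde g_+(s)=\pi^\half T\Big(\frac2T\Big)^s\Gamma\Big(\frac s2\Big),\qquad\tilde g_-=0,\qquad\intt g=2\pi,\qquad c(g)=\pi^\half T\Big(2\log\frac2T-\gamma\Big),
\]
and Corollary \ref{gauss} follows.

To justify the remark after the corollary, note that $\int\Gamma(\frac{1-2it}4)y^{it}|\zeta(\half+it)|^2dt\ll y^{-\half}$ for all $y>0$. This is trivial for $y\le1$, and for $y>1$ one moves the contour past the simple pole at $t=\frac i2$. Applying it with $y=T/(2q)$ and $y=p^{\pm1}T/(2q)$, after expanding $|1-p^{-\half-it}|^2$, bounds the contribution of the principal characters by $O((q/p)^\half)$.

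\subsection{Choosing a short vector}
We apply Lemma \ref{eis} to \eqref{MET}. Up to the harmless factor $(xT)^{z/2}$, the function $T^\half f_z(v_{m,n})$ of the real variables $m,n$ is
\begin{equation}\label{fmn}
|m|^{-\half-z}|n|^{-\half}W(xn/m)\quad\text{for }mn>0,\qquad 0\quad\text{otherwise}.
\end{equation}

First take $v=v_{a,b}$, so that $|v|^2=\Delta$. Let $g$ be the function \eqref{gw} attached to the admissible weight $(bx/a)^{it}w(t)$. Then \eqref{fmn} equals $(a/b)^\half|m|^{-1-z}g(\frac{bm-an}{bm})$. Its value at $(a,b)$ is $(ab)^{-\half}a^{-z}g(0)$. Its integral along the line $bm-an=1$, on which $du=dm/a$, is $(ab)^{-\half}b^z\tilde g_+(z)$, by the substitution $r=1/(bm)$. So \eqref{const} and \eqref{cg} give $T^\half C(G_T,v)=\mathcal M_{a,b}(x;w)$, and \eqref{all1} follows.

Next let $x\ge1$ and $v=v_{1,0}$, so that $|v|^2\le2T/x$. The function \eqref{fmn} vanishes at $(1,0)$, and by \eqref{inv},
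\[
T^\half C(G_T,v)=-\half\int_0^\infty m^{-\half}W(x/m)\,dm=-\pi x^\half w(-\tfrac i2).
\]
This cancels the second term of \eqref{MET} and gives \eqref{all2}. For $x\le1$ we use $v_{0,1}$, of squared length $Tx$, and the third term cancels in the same way.

It remains to choose $a$ and $b$. If $2/T<x<T/2$, every non-zero $v_{m,n}$ with $mn\le0$ has squared length greater than $2$. So a shortest vector is $\pm v_{a,b}$ with $a,b$ positive and coprime, and $\Delta\le2/\sqrt3$. If $T/2\le x\le T$, take $(a,b)=(\lfloor x\rfloor,1)$, for which $\Delta\le x/T+T/x\le3$. If $1/T\le x\le2/T$, take $(a,b)=(1,\lfloor1/x\rfloor)$, for which $\Delta\le1/(xT)+xT\le3$. This proves Theorem \ref{all}.

\section{Proof of Theorem \ref{bilinear}}

\subsection{Set up}
From here on $g$ denotes a matrix. Identify $X$ with $\SL_2(\Z)\backslash\SL_2(\R)$ by $g\mapsto\Z^2g$. Let $\Gamma(R)$ be the principal congruence subgroup of level $R$, and let $\mu_R$ be the invariant probability measure on $X_R=\Gamma(R)\backslash\SL_2(\R)$. For a smooth function $\Phi$ on $X_R$, let $\|\Phi\|$ be the largest of the sup norms of $\Phi$ and of its derivatives along a fixed basis of the Lie algebra. Put
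\[
n(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y^\half&0\\0&y^{-\half}\end{pmatrix},\qquad g_{u,y}=\begin{pmatrix}y&u\\0&1\end{pmatrix}=y^\half n(u)a(y),
\]
so that $\Lambda(u,y)=\Z^2n(u)a(y)$.

We may suppose that $F$ is real and $\|F\|\le1$. We extend $F$ to all lattices by making it invariant under scaling, and write $F(g)=F(\Z^2g)$ for $g\in\GL_2(\R)$. Then $F(gg')=F(g)+O(|g'-I|)$. In particular, the $1$-periodic function $\Psi(u)=F(g_{u,y})$ satisfies $\Psi'\ll1/y$.

We quote two standard consequences of the known bounds towards the Ramanujan conjecture. First, for $0<y\le1$ and uniformly in $R$,
\begin{equation}\label{mix}
\int\Phi_1(ga(y))\Phi_2(g)\,d\mu_R=\int\Phi_1\,d\mu_R\int\Phi_2\,d\mu_R+O\big(y^{\frac15}\|\Phi_1\|\|\Phi_2\|\big).
\end{equation}
This follows from Selberg's eigenvalue bound $\frac3{16}$ and the decay of matrix coefficients; see \cite{sel} and \cite[Section 9.1]{ven}. Second, for a prime $\ell$ let $T_\ell F(\Lambda)$ be the mean of $F$ over the $\ell+1$ sublattices of index $\ell$ in $\Lambda$. Since $\int F\,d\mu=0$, we have (see \cite{cou})
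\begin{equation}\label{hecke}
\|T_\ell F\|_{L^2(\mu)}\ll\ell^{-\frac14}\|F\|_{L^2(\mu)}.
\end{equation}

\subsection{Two lemmas}
The first is Margulis's thickening argument, with the dependence on the level made explicit.

\begin{lemma}\label{horo}
Let $\omega$ be smooth and supported in an interval of length at most $2$. For smooth $\Phi$ on $X_R$ and $0<y\le1$,
\[
\intt\omega(u)\Phi(n(u)a(y))\,du=\intt\omega(u)\,du\int\Phi\,d\mu_R+O\big(R^3\|\omega\|_{C^1}\|\Phi\|y^{\frac1{20}}\big).
\]
\end{lemma}

\begin{proof}
Let $b$ run over the lower triangular matrices in $\SL_2(\R)$ with positive diagonal, with right Haar measure $db$. In the coordinates $g=n(u)b$, the measure $du\,db$ is a Haar measure, and for it $X_R$ has volume $V_R\ll R^3$. Let $\rho(b)\ge0$ be a bump function of integral $1$, supported within $O(\varepsilon)$ of the identity, with $C^1$ norm $O(\varepsilon^{-3})$. Put $\Omega(n(u)b)=\omega(u)\rho(b)$.

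On the support of $\rho$ we have $a(y)^{-1}ba(y)=I+O(\varepsilon)$. So up to $O(\varepsilon\|\omega\|_{C^1}\|\Phi\|)$, the left side equals
\[
\int\Omega(g)\Phi(ga(y))\,dg=\int\Phi(ga(y))\Phi_2(g)\,d\mu_R,\qquad\Phi_2(g)=V_R\sum_{\kappa\in\Gamma(R)}\Omega(\kappa g).
\]
The support of $\Omega$ lies in an $\SL_2(\Z)$-translate of a fixed compact set, so the last sum has $O(1)$ non-zero terms. Thus $\|\Phi_2\|\ll R^3\varepsilon^{-3}\|\omega\|_{C^1}$, while $\int\Phi_2\,d\mu_R=\int\omega$. Apply \eqref{mix} and take $\varepsilon=y^{1/20}$.
\end{proof}

\begin{lemma}\label{riemann}
Let $\Theta$ be a $1$-periodic $C^1$ function with $\Theta\ll1$ and $\Theta'\ll Y$, where $Y\ge1$. Then
\[
\sum_{k\ge1}\sup_{\theta\in\R}\Big|\frac1k\sum_{h\bmod k}\Theta\Big(\theta+\frac hk\Big)-\int_0^1\Theta(u)\,du\Big|\ll Y^\half(\log2Y)^2.
\]
\end{lemma}

\begin{proof}
The $k$-th term is at most $\sum_{n\ne0}|\hat\Theta(nk)|$, so the sum is at most $\sum_{m\ne0}d(|m|)|\hat\Theta(m)|$. By Parseval's identity, $\sum(1+m^2/Y^2)|\hat\Theta(m)|^2\ll1$. Now use Cauchy's inequality and $\sum_{m\ge1}d(m)^2(1+m^2/Y^2)^{-1}\ll Y(\log2Y)^3$.
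\end{proof}

\subsection{Amplification}
Let $L=K^\eta$, where $\eta>0$ is sufficiently small in terms of $\epsilon$, and suppose that $K$ is large. All exponents written $O(1)$ below are absolute. Let $\mathcal L$ be the set of primes in $(L,2L]$ and let $\mathcal I=(K/L,K]$. At a cost of $O(K^2/L)$, it suffices to bound $S=\sum_{h,k\in\mathcal I}\alpha_h\beta_k\Psi(h/k)$. We have
\[
|\mathcal L|S=\sum_{k\in\mathcal I}\beta_k\sum_{r\bmod k}\ \sum_{\substack{\ell\in\mathcal L,\ h\in\mathcal I\\\ell h\equiv r\bmod k}}\alpha_h\Psi\Big(\frac hk\Big).
\]
Cauchy's inequality in $k$ and $r$ gives
\[
|\mathcal L|^2|S|^2\le K^2\sum_{\ell_1,\ell_2\in\mathcal L}\ \sum_{\substack{h_1,h_2,k\in\mathcal I\\\ell_1h_1\equiv\ell_2h_2\bmod k}}\alpha_{h_1}\overline{\alpha_{h_2}}\,\Psi\Big(\frac{h_1}k\Big)\Psi\Big(\frac{h_2}k\Big).
\]
Write $\ell_1h_1-\ell_2h_2=dk$, so that $|d|\le2L^2$. There are $O(LK^2\log K)$ terms with $\ell_1=\ell_2$, since then either $h_1=h_2$ or $k$ divides the non-zero integer $\ell_1(h_1-h_2)$. There are $O(LK^2)$ terms with $\ell_1\neq\ell_2$ and $d=0$, since then $\ell_2\mid h_1$ and $h_2$ is determined. In the remaining terms we may suppose by symmetry that $d>0$.

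Let $\tau=(\ell_1,\ell_2,d)$ run over the triples with distinct $\ell_1,\ell_2\in\mathcal L$ and $1\le d\le2L^2$. Put $B_\tau(h_1,h_2)=\Psi(h_1/k)\Psi(h_2/k)$ if $k=(\ell_1h_1-\ell_2h_2)/d$ is an integer in $\mathcal I$, and $B_\tau(h_1,h_2)=0$ otherwise. Cauchy's inequality in $h_1$ and $h_2$ gives
\begin{equation}\label{CS}
|\mathcal L|^2|S|^2\ll LK^4\log K+K^3\Big(\sum_{\tau,\tau'}|\Sigma(\tau,\tau')|\Big)^\half,
\end{equation}
where $\Sigma(\tau,\tau')=\sum_{h_1,h_2\in\mathcal I}B_\tau(h_1,h_2)B_{\tau'}(h_1,h_2)$ and $\tau'=(\ell_1',\ell_2',d')$.

The pairs $(h_1,h_2)$ for which $k$ and the corresponding $k'$ are integers form a sublattice of $\Z^2$, whose index is divisible by both $d$ and $d'$. With $N=dd'\le4L^4$, they therefore fill at most $N^2/[d,d']$ residue classes modulo $N$. In particular $\Sigma(\tau,\tau')\ll K^2/[d,d']$. We claim that
\begin{equation}\label{claim}
\Sigma(\tau,\tau')\ll\frac{K^2L^{-\frac14}}{[d,d']}\qquad\text{if }\ell_2\nmid dd'\ell_1'\ell_2'.
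\end{equation}
Given $d,d',\ell_1',\ell_2'$, this condition excludes $O(1)$ primes $\ell_2\in\mathcal L$. Also $\sum_{d,d'}[d,d']^{-1}\ll(\log L)^3$. So \eqref{claim} implies that $\sum|\Sigma(\tau,\tau')|\ll K^2L^{4-\frac14}(\log L)^3$. Then \eqref{CS} gives $S\ll K^2L^{-\frac1{16}}(\log K)^2$, which proves the theorem. It remains to prove \eqref{claim}.

\subsection{From sums to integrals}
Let
\[
\gamma_1=\begin{pmatrix}d&0\\\ell_1&-\ell_2\end{pmatrix},\qquad\gamma_2=\begin{pmatrix}0&d\\\ell_1&-\ell_2\end{pmatrix},
\]
and define $\gamma_3,\gamma_4$ in the same way from $\tau'$. With $u=h_1/h_2$, the fractions $h_1/k$, $h_2/k$, $h_1/k'$, $h_2/k'$ are the images $\gamma_1u,\dots,\gamma_4u$ under these M\"obius maps. Put $\Xi(u)=\prod_{i=1}^4\Psi(\gamma_iu)$. For $h_2\in\mathcal I$, let $J(h_2)$ be the interval of real $u$ for which $h_1=uh_2$, $k$ and $k'$ all lie in $\mathcal I$. It is enough to show that for all residues $c_1,c_2$,
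\begin{equation}\label{class}
\sum_{\substack{h_2\in\mathcal I\\h_2\equiv c_2\bmod N}}\ \sum_{\substack{h_1\equiv c_1\bmod N\\h_1/h_2\in J(h_2)}}\Xi\Big(\frac{h_1}{h_2}\Big)\ll\frac{K^2}{N^2}L^{-\frac14}.
\end{equation}
We have $J(h_2)\subset[0,K/h_2]\subset[0,L]$. Let $j_i(u)$ be the denominator of $\gamma_iu$, which is $\ell_1u-\ell_2=dk/h_2$ or $\ell_1'u-\ell_2'=d'k'/h_2$. On $J(h_2)$ we have
\begin{equation}\label{j}
L^{-1}\le j_i(u)\le2L^2,\qquad\text{and hence}\qquad\Xi'(u)\ll L^{O(1)}/y.
\end{equation}

Let $\sigma=L^{-3}$. Take a smooth partition of unity $1=\sum_{r\in\Z}\omega_r$, with $\omega_r\ge0$ supported in $[\sigma(r-1),\sigma(r+1)]$ and $\omega_r'\ll1/\sigma$. Let $\mathcal R(h_2)$ be the set of $r$ for which this interval lies in $J(h_2)$. Replace the indicator function of $J(h_2)$ by $\sum_{r\in\mathcal R(h_2)}\omega_r$. For each $h_2$ this affects $O(\sigma K/N)$ values of $h_1$, which is acceptable in \eqref{class}.

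Altogether $O(L^4)$ values of $r$ occur. For each of them apply Lemma \ref{riemann} to $\Theta(u)=\sum_{n\in\Z}(\omega_r\Xi)(N(u+n))$, with $\theta=c_1/(Nh_2)$. This gives
\[
\sum_{h_2\le K}\Big|\sum_{h_1\equiv c_1\bmod N}(\omega_r\Xi)\Big(\frac{h_1}{h_2}\Big)-\frac{h_2}N\intt\omega_r\Xi\Big|\ll L^{O(1)}Ky^{-\half}(\log K)^2.
\]
Since $y^{-\half}\le K^{1-\epsilon/2}$, the total error is acceptable if $\eta$ is small. As $|\mathcal R(h_2)|\ll K/(\sigma h_2)$, the bound \eqref{class} will follow once we show that
\begin{equation}\label{int}
\intt\omega_r(u)\Xi(u)\,du\ll\sigma L^{-\frac14}
\end{equation}
whenever \eqref{j} holds on $[\sigma(r-1),\sigma(r+1)]$.

\subsection{Passing to a congruence cover}
If $\gamma\in\GL_2(\R)$ has bottom row $(c,c')$ and $j=cu+c'\ne0$, then multiplying out shows that
\[
\gamma\,g_{u,y}\diag(j^2/\det\gamma,1)=j\,g_{\gamma u,y}\begin{pmatrix}1&0\\cjy/\det\gamma&1\end{pmatrix}.
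\]
Put $a_i=\diag(j_i(\sigma r)^2/\det\gamma_i,1)$. On the support of $\omega_r$ we have $j_i(u)/j_i(\sigma r)=1+O(L^2\sigma)$. Therefore $\Psi(\gamma_iu)=F(\gamma_ig_{u,y}a_i)+O(L^{-1}+L^2y)$ there, and
\[
\Xi(u)=\Phi(n(u)a(y))+O(L^{-1}+L^2y),\qquad\text{where}\quad\Phi(g)=\prod_{i=1}^4F(\gamma_iga_i).
\]
Let $R'=dd'\ell_1\ell_1'\ell_2'$ and $R=\ell_2R'$. The lattices $\Z^2\gamma_i$ have index $d\ell_2$, $d\ell_1$, $d'\ell_2'$, $d'\ell_1'$ in $\Z^2$. So all four are preserved by $\Gamma(R)$, and the last three by $\Gamma(R')$. Thus $\Phi$ is a function on $X_R$, and $\|\Phi\|\ll L^{O(1)}$ by \eqref{j}. Since $y\le K^{-\epsilon}$, Lemma \ref{horo} gives, for small $\eta$,
\begin{equation}\label{cover}
\intt\omega_r\Xi\ll\sigma\Big|\int\Phi\,d\mu_R\Big|+\sigma L^{-1}.
\end{equation}

\subsection{Finding a Hecke operator}
By the hypothesis in \eqref{claim}, $\ell_2\nmid R'$. Hence $\Gamma(R')/\Gamma(R)\cong\SL_2(\Z/\ell_2\Z)$, and $\Z^2\gamma_1=\Lambda_1\cap\Lambda_2$ for sublattices $\Lambda_1,\Lambda_2\subset\Z^2$ of index $d$ and $\ell_2$ respectively. In $\int\Phi\,d\mu_R$ replace $g$ by $\kappa g$, and average over $\kappa\in\Gamma(R')/\Gamma(R)$. This does not affect the last three factors of $\Phi$, and it fixes $\Lambda_1$. The lattice $\Lambda_2\kappa$ runs uniformly over the sublattices of index $\ell_2$ in $\Z^2$, so $\Lambda_1\cap\Lambda_2\kappa$ runs uniformly over those of index $\ell_2$ in $\Lambda_1$. Therefore
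\[
\Big|\int\Phi\,d\mu_R\Big|\le\int|T_{\ell_2}F(\Lambda_1ga_1)|\,d\mu_R(g)=\int|T_{\ell_2}F|\,d\mu\ll L^{-\frac14},
\]
by \eqref{hecke}. For the equality, note that $g\mapsto\Lambda_1ga_1$, followed by rescaling, sends $\mu_R$ to an $\SL_2(\R)$-invariant probability measure on $X$, which must be $\mu$. Together with \eqref{cover} this proves \eqref{int}, and with it Theorem \ref{bilinear}.

\section{Proof of Theorem \ref{law}}

\subsection{The limiting measure}
Let $\nu$ be the distribution of $E(G,\Lambda)$ with respect to $\mu$, where $G(u)=\int\phi(t)e^{-itu}dt$ as before. Let $\lambda\ee$ be a shortest vector of $\Lambda$, and fix $\varepsilon>0$. By Lemma \ref{eis}, for large $V$ the inequality $|E(G,\Lambda)|>V$ holds if $\lambda<(2|f_0(\ee)|-\varepsilon)\frac{\log V}V$, and fails if $\lambda>(2|f_0(\ee)|+\varepsilon)\frac{\log V}V$.

A lattice in $X$ has at most one pair $\pm v$ of primitive vectors in the open unit disc. By Siegel's mean value formula, the probability that this pair lies in a given symmetric subset of the disc is $3/\pi^2$ times the area of that subset. Hence
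\[
\nu(\{|z|>V\})\sim\frac6{\pi^2}\frac{(\log V)^2}{V^2}\int_0^{2\pi}|f_0(\cos\theta,\sin\theta)|^2d\theta.
\]
The integral is $2\|G\|_2^2=4\pi\|\phi\|_2^2$, which gives \eqref{tail}.

If $\phi$ is Gaussian or compactly supported, then $s\mapsto G(\cdot+s)$ is an entire function with values in Schwartz space. So $E(G,\Lambda n(s))=E(G(\cdot+s),\Lambda)$ is real analytic in $s$. It takes a given value $c$ either for all $s$ or on a countable set. By Fubini's theorem, $\nu(\{c\})$ is the measure of the set of $\Lambda$ for which the first alternative holds. This set is invariant under the horocycle flow, which is ergodic, and by \eqref{tail} its measure is not $1$. So $\nu(\{c\})=0$.

\subsection{Reduction to equidistribution}
Replacing $\phi(t)$ by $\phi(-t)$ interchanges $p$ and $q$. It does not change $\nu$, because reflections preserve $\mu$. We may therefore assume that $P\le Q$. Put
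\[
Y=\frac{PT}Q,\qquad Z=\frac{PQ}T,\qquad\text{so that}\qquad YZ=P^2.
\]
Condition \eqref{range} says that $Y,Z\to\infty$. Assume this. Then $P,T\to\infty$, and \eqref{ME} gives $T^{-\half}M(p/q;\phi_T)=E(G,\Lambda_{p/q})+o(1)$ uniformly. Since $E(G,\cdot)$ is continuous, it suffices to prove that the lattices $\Lambda_{p/q}$ equidistribute in $X$. That is, we must show that the mean of $F(\Lambda_{p/q})$ tends to $0$ for each fixed smooth $F$ which has mean zero and is constant outside a compact set.

Let $F^*$ be the composition of $F$ with the interchange of the two coordinates of $\R^2$, and let $\overline q$ be the inverse of $q$ modulo $p$. The lattice $\Lambda(q/p,y)$ consists of the vectors $(my^\half,\,l/(py^\half))$ with $l\equiv mq\bmod p$. Rewriting the congruence as $m\equiv l\overline q\bmod p$, we see that
\[
F(\Lambda_{p/q})=F\Big(\Lambda\Big(\frac qp,\frac q{pT}\Big)\Big)=F^*\Big(\Lambda\Big(\frac{\overline q}p,\frac T{pq}\Big)\Big).
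\]
Fix a large integer $J$, and divide each of $(P,2P]$ and $(Q,2Q]$ into $J$ equal intervals. Let $\mathcal P$ and $\mathcal Q$ be the sets of primes in one interval of each kind. For suitable $y\asymp1/Y$ and $y^*\asymp1/Z$, put $\Psi(u)=F(\Lambda(u,y))$ and $\Psi^*(u)=F^*(\Lambda(u,y^*))$. Then for distinct $p\in\mathcal P$ and $q\in\mathcal Q$,
\[
F(\Lambda_{p/q})=\Psi(q/p)+O(1/J)=\Psi^*(\overline q/p)+O(1/J).
\]
It is thus enough to show, for fixed $J$, that the mean of one of $\Psi(q/p)$ and $\Psi^*(\overline q/p)$ over $\mathcal P\times\mathcal Q$ is $o(1)$. Pairs with $p=q$ are negligible, and implied constants may now depend on $J$.

The derivatives of $\Psi$ and $\Psi^*$ are $O(Y)$ and $O(Z)$ respectively. Lemma \ref{horo}, applied to smooth approximations of indicator functions, shows that
\begin{equation}\label{small}
\int_I\Psi=o(1),\qquad\int_I\Psi^*=o(1),
\end{equation}
uniformly over intervals $I$ of length at most $1$. By passing to subsequences, we may treat the following cases separately.

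\subsection{Primes of different sizes}
Suppose that $Q\ge P(\log Q)^3$. Let $\pi_p(c)$ be the proportion of $q\in\mathcal Q$ with $q\equiv c\bmod p$. We claim that
\[
\frac1{|\mathcal P|}\sum_{p\in\mathcal P}\sum_{c=1}^{p-1}\Big|\pi_p(c)-\frac1{p-1}\Big|=o(1).
\]
For $P\le(\log Q)^3$ this follows from the Siegel--Walfisz theorem. Otherwise, by Cauchy's inequality, orthogonality and the large sieve \cite[Theorem 7.13]{ik}, the square of the left side is at most
\[
\frac1{|\mathcal P||\mathcal Q|^2}\sum_{p\in\mathcal P}\sum_{\substack{\chi\bmod p\\\chi\neq\chi_0}}\Big|\sum_{q\in\mathcal Q}\chi(q)\Big|^2\ll\frac{Q+P^2}{|\mathcal P||\mathcal Q|}\ll\Big(\frac1P+\frac PQ\Big)(\log Q)^2=o(1).
\]
So up to $o(1)$, our two means are the means over $p\in\mathcal P$ of $\frac1p\sum_{c\bmod p}\Psi(c/p)$ and $\frac1p\sum_{c\bmod p}\Psi^*(c/p)$. If $Y\le P$, then Lemma \ref{riemann} shows that the first is $\int_0^1\Psi+O(P^{-\half}(\log P)^3)$, which is $o(1)$ by \eqref{small}. If $Y>P$, then $Z<P$, and the same argument applies to the second.

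\subsection{Primes of similar sizes}
Now suppose that $Q<P(\log Q)^3$, so that $Q=P^{1+o(1)}$.

If $Y$ and $Z$ both exceed $P^{1/100}$, apply Theorem \ref{bilinear} with $K=2Q$ and $\epsilon=\frac1{200}$, taking the coefficients to be the indicator functions of $\mathcal Q$ and $\mathcal P$. Since $|\mathcal P||\mathcal Q|=K^{2-o(1)}$, the mean of $\Psi(q/p)$ is $o(1)$.

If $Y\le P^{1/100}$, then $\Psi(q/p)$ varies by $o(1)$ as $q$ runs over an interval of length $\asymp Q^{3/4}$. The prime number theorem holds in such intervals \cite[Chapter 10]{ik}. So for each $p$, the mean over $q$ differs by $o(1)$ from the mean of $\Psi$ over an interval of length $\gg1$. This is $o(1)$ by \eqref{small}.

If $Z\le P^{1/100}$, we use the bound of Duke, Friedlander and Iwaniec \cite[Theorem 2]{dfi}. It states that for any integer $n\ne0$ and any coefficients,
\[
\sum_{\substack{Q<h\le2Q,\ P<k\le2P\\(h,k)=1}}\alpha_h\beta_k\,e\Big(\frac{n\overline h}k\Big)\ll_\epsilon\|\alpha\|_2\|\beta\|_2(|n|+PQ)^{\frac38}(P+Q)^{\frac{11}{48}+\epsilon}.
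\]
Thus the mean of $e(n\overline q/p)$ is $O(|n|^{3/8}P^{-1/50})$. The Fourier coefficients $c_n$ of $\Psi^*$ satisfy $c_0=o(1)$ and $\sum n^2|c_n|^2\ll Z^2$, whence $\sum_{n\ne0}|n|^{3/8}|c_n|\ll Z$. So the mean of $\Psi^*(\overline q/p)$ is $o(1)+O(ZP^{-1/50})=o(1)$.

This proves that \eqref{range} is sufficient.

\subsection{Necessity of the range}
Suppose that \eqref{range} fails, and pass to a subsequence on which $Y$ is bounded, or else $Y\to\infty$ and $Z$ is bounded. In the first case, \eqref{all2} shows that $T^{-\half}M(p/q;\phi_T)$ is uniformly bounded. In the second, \eqref{all1} with $(a,b)=(p,q)$ and Stirling's formula give
\[
T^{-\half}M\Big(\frac pq;\phi_T\Big)=\Big(\frac T{pq}\Big)^\half\Big(\log\frac T{pq}\intt\phi(t)\,dt+O(1)\Big)+O(1).
\]
On a further subsequence either $Z\asymp1$, and this is uniformly bounded, or $Z\to0$, and it tends uniformly to infinity in absolute value. By \eqref{tail}, $\nu$ has unbounded support, so in none of these cases is there convergence to $\nu$. This completes the proof of Theorem \ref{law}.

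\end{document}
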